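# Combined covers by equality propagation: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvanese, Ghilardi, Gianola, Montali and Rivkin proved that model completions and cover algorithms transfer to disjoint unions of universal, convex, stably infinite, equality interpolating theories. We give a short proof from the definitions. One identity, a symbolic form of Nelson–Oppen equality propagation, both eliminates quantifiers and computes covers. The proof uses no Beth definability, no amalgamation and no preliminary guess of a partition of the variables. It also shows that stable infiniteness is unnecessary.

## 1. Known results and what is new

Gulwani and Musuvathi [3] studied quantifier-free uniform interpolants under the name *covers*. They proposed to combine cover algorithms by exchanging conditional equalities. According to [1], their algorithm rests on different hypotheses from those below, and a full proof was not published.

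The best known transfer theorem for convex theories is due to Calvanese, Ghilardi, Gianola, Montali and Rivkin ([1, Section 6]; journal version [2]). It is the theorem below with the additional assumptions that both theories are stably infinite and their signatures are countable. Its key hypothesis, equality interpolation, was introduced by Yorsh and Musuvathi [4] and related to strong amalgamation in [5]. Recent work uses the theorem in its original form [11], and I know of no later simplification of its proof.

A related result is Winkler's theorem on model companions of disjoint unions [9], generalized in [10]. To obtain a model completion from it, one must also verify elimination of "there exist infinitely many" and use the amalgamation transfer theorem of [5]. None of these results is used here.

**Theorem.** *Let $T_1,T_2$ be universal, convex, equality interpolating theories in disjoint signatures $\Sigma_1,\Sigma_2$, with model completions $T_1^\ast,T_2^\ast$. Then $T=T_1\cup T_2$ has a model completion. Covers in $T$ are computed by the recursion $(\star)$ below, from procedures for covers and for equality interpolating terms in $T_1$ and $T_2$.*

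The algorithm of [1] uses the same two subroutines. As noted there, the terms can be found by enumeration if quantifier-free validity in $T_i$ is decidable.

The main contribution is the proof, which is compared with the earlier one in Section 5. It has two by-products:

- Stable infiniteness is dropped from the hypotheses.
- The preliminary guess of a partition of the existential variables is avoided. A remark in [1, Section 6] leaves open whether this is possible.

## 2. Definitions

We work in one-sorted first-order logic with equality. As in [1], each signature contains a constant. A *constraint* is a finite conjunction of literals. Free variables in an entailment are read universally. Let $S$ be a universal theory.

- $S$ is **convex** if, whenever a constraint implies modulo $S$ a nonempty finite disjunction of equations between variables, it implies one of them.

- $S$ is **equality interpolating** if the following holds. Let $\alpha(x,u,v)$ and $\beta(x,u',v')$ be constraints, where $x,u,u'$ are tuples, $v,v'$ are single variables, and all these variables are distinct. If $S\models\alpha\wedge\beta\to v=v'$, then $S\models\alpha\wedge\beta\to v=t(x)$ for some term $t(x)$.

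- A **model completion** of $S$ is a theory $S^\ast\supseteq S$ in the same signature that eliminates quantifiers, such that every model of $S$ embeds in a model of $S^\ast$. Consequently $S$ and $S^\ast$ entail the same quantifier-free formulas.

- For quantifier-free $\varphi(x,y)$, a **cover** of $\exists y\,\varphi$ is a quantifier-free consequence $\theta(x)$ of $\varphi$ that implies every quantifier-free consequence of $\varphi$ not containing $y$, all modulo $S$.

Any quantifier-free $S^\ast$-equivalent of $\exists y\,\varphi$ is a cover. Indeed, the required implications hold in $S^\ast$ and are quantifier-free, so they hold in $S$. Covers are unique up to equivalence, so computing them is the same as eliminating existential quantifiers in $S^\ast$.

Besides compactness, diagrams and the Löwenheim–Skolem theorem, we use one textbook fact [12, Section 8.2]. Every model of a universal theory $S$ extends to an *existentially closed* model $M$ of $S$. This means that a quantifier-free formula with parameters in $M$ has a solution in $M$ whenever it has one in some model of $S$ extending $M$.

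## 3. Proof of the theorem

Take disjunctive normal forms and name subterms by new existentially quantified variables. This turns every existential formula into a disjunction of formulas

$$
\exists y\,\varphi,\qquad \varphi=\varphi_1(x,y)\wedge\varphi_2(x,y),\qquad y=(y_1,\dots,y_n),
$$

where $\varphi_i$ is a $\Sigma_i$-constraint. Call such formulas *split*.

### Step 1. Finitely many test equations

Fix a split formula with $n\ge1$, and let $i\in\{1,2\}$. For a $\Sigma_i$-equation $e$, let the *guard* $G_i[e]$ be a quantifier-free formula, not containing $y$, that is equivalent in $T_i^\ast$ to

$$
\forall y\,(\varphi_i\to e).
$$

It says "$\varphi_i$ forces $e$", and it is computed by negating a cover of $\exists y\,(\varphi_i\wedge\neg e)$. Since $T_i$ and $T_i^\ast$ entail the same quantifier-free formulas,

$$
T_i\models \varphi_i\wedge G_i[e]\to e. \tag{1}
$$

Let $z$ be a new variable. For each $j$, write $G_i[y_j=z]$ as a disjunction of constraints $\lambda(x,z)$. By (1), each of them satisfies

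$$
T_i\models\varphi_i(x,y)\wedge\lambda(x,z)\to y_j=z.
$$

This is exactly the premise of equality interpolation. So there is a $\Sigma_i$-term $t_{j,\lambda}(x)$ with

$$
T_i\models\varphi_i(x,y)\wedge\lambda(x,z)\to y_j=t_{j,\lambda}(x). \tag{2}
$$

Let $E_i$ be the finite set consisting of all these equations $y_j=t_{j,\lambda}(x)$ and the equations $y_j=y_k$ for $j<k$. We call them *test equations*.

### Step 2. Axioms and quantifier elimination

Let $T^\ast$ consist of $T$ and, for each split formula with $n\ge1$, the axiom

$$
\forall x\,\Big(\exists y\,\varphi\ \vee\ \bigvee_{i=1,2}\ \bigvee_{e\in E_i}G_i[e]\Big). \tag{3}
$$

In words: $\varphi$ has a solution unless one of its halves forces a test equation. Then $T^\ast$ entails

$$
\boxed{\ \exists y\,\varphi\ \longleftrightarrow\ \bigwedge_{i=1,2}\ \bigwedge_{e\in E_i}\Big(G_i[e]\to\exists y\,(\varphi\wedge e)\Big)\ } \tag{$\star$}
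$$

The implication from left to right follows from (1). For the converse, (3) says that either $\varphi$ has a solution or some guard holds. In the latter case, the corresponding conjunct supplies a solution.

We now eliminate the quantifiers from all split formulas, by induction on $n$. For $n=0$ there is nothing to do. For $n\ge1$, by $(\star)$ it suffices to treat each $\exists y\,(\varphi\wedge e)$.

- If $e$ is $y_j=y_k$, substitute $y_k$ for $y_j$ in $\varphi$. This leaves a split formula with $n-1$ quantifiers.
- If $e$ is $y_j=t(x)$, regard $y_j$ as a parameter of $\varphi$. Eliminate the other $n-1$ quantifiers to get $\theta(x,y_j)$, and return $\theta(x,t(x))$.

Thus $T^\ast$ eliminates quantifiers from existential formulas, and hence from all formulas. The procedure is effective given the two subroutines.

### Step 3. Every model of $T$ embeds in a model of $T^\ast$

It suffices to prove (3) in an existentially closed model $M$ of $T$. Let $a$ be a tuple in $M$ at which all the guards in (3) are false. We must solve $\varphi(a,y)$ in some model of $T$ extending $M$.

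**No equation is forced.** For each $i$, extend the $\Sigma_i$-reduct of $M$ to a model $M_i$ of $T_i^\ast$. Let $X_i\subseteq M_i^n$ be the set of solutions of $\varphi_i(a,y)$. The guards are quantifier-free, so they remain false at $a$ in $M_i$. Hence no equation of $E_i$, with $x=a$, holds throughout $X_i$.

Nor does any equation $y_j=c$ with $c\in M_i$ hold throughout $X_i$. Otherwise some disjunct $\lambda$ of $G_i[y_j=z]$ would hold at $(a,c)$. By (2), the test equation $y_j=t_{j,\lambda}(a)$ would then hold throughout $X_i$. In particular, $y_1$ takes at least two values on $X_i$, so $X_i\ne\emptyset$ and $|M_i|\ge2$.

**Convexity.** Take an infinite cardinal $\kappa$ greater than $|M|$ and $|\Sigma_1\cup\Sigma_2|$. Regard the elements of $M$ as constants, take new constants $b=(b_1,\dots,b_n)$, and put $B=M\cup\{b_1,\dots,b_n\}$. Add $\kappa$ further new constants to obtain a set $C\supseteq B$. Let $\Gamma_i$ consist of the $\Sigma_i$-diagram of $M$ and the literals of $\varphi_i(a,b)$.

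The structure $M_i$ satisfies $T_i\cup\Gamma_i$ when $b$ is interpreted as any point of $X_i$ and the constants in $C\setminus B$ are interpreted arbitrarily. By what we just proved, any two distinct constants of $C$ receive different values under some such interpretation. So $T_i\cup\Gamma_i$ is consistent and entails no equation between distinct members of $C$.

By compactness and convexity, $T_i\cup\Gamma_i$ therefore has a model $N_i$ in which all members of $C$ are distinct. By Löwenheim–Skolem, we may take $|N_i|=\kappa$.

**Gluing.** Both $N_1$ and $N_2$ contain a copy of $B$ whose complement has size $\kappa$. Identify their domains by a bijection fixing $B$. The signatures $\Sigma_1,\Sigma_2$ are disjoint, so this gives a $(\Sigma_1\cup\Sigma_2)$-structure. It is a model of $T$, extends $M$, and satisfies $\varphi(a,b)$, as required.

By Steps 2 and 3, $T^\ast$ is a model completion of $T$. The procedure of Step 2 therefore computes covers in $T$. ∎

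## 4. An example

The worked example of [1, Section 6] combines an uninterpreted function $f$ with linear real arithmetic. It asks for a cover of

$$
\exists u\,v\ \big(\underbrace{f(u)=u\wedge f(v)=x_1}_{\varphi_1}\ \wedge\ \underbrace{l\le u\le r\wedge v=x_2+u}_{\varphi_2}\big),
$$

where $l=x_1+f(x_1)$ and $r=x_2+f(x_2)$. We treat $l,r$ as parameters and substitute at the end.

The half $\varphi_1$ can always be solved by two distinct new elements, so its guards are false. The half $\varphi_2$ gives the following.

| Test equation $e$ | Guard $G_2[e]$ | $\exists u\,v\,(\varphi\wedge e)$ |
|---|---|---|
| $u=l$ | $l\ge r$ | $l\le r\wedge f(l)=l\wedge f(x_2+l)=x_1$ |
| $v=x_2+l$ | $l\ge r$ | the same |
| $u=v$ | $l>r\vee x_2=0$ | $x_2=0\wedge f(x_1)=x_1\wedge l\le x_1\le r$ |

So $(\star)$ yields the cover

$$
l\le r\ \wedge\ \big(l=r\to f(l)=l\wedge f(x_2+l)=x_1\big)\ \wedge\ \big(x_2=0\to f(x_1)=x_1\wedge l\le x_1\le r\big).
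$$

The cases $x_2=0$, $\ x_2\ne0\wedge l<r$, and $x_2\ne0\wedge l=r$ recover the three disjuncts found in [1].

## 5. Comparison with the earlier proof

The proof in [1] runs as follows.

1. It derives both Beth definability and strong amalgamation from the hypotheses.
2. It guesses a partition of the existential variables.
3. It rewrites the formula into "terminal working formulae", in which each variable is explicitly defined or provably not implicitly definable. An auxiliary lemma shows that the results are terminal.
4. It finds solutions outside a given model by convexity and strong amalgamation, enlarges the models by stable infiniteness, and glues them.
5. It obtains covers from a semantic characterization, and the model completion from a further theorem.

Three changes remove most of this.

**We ask whether $\varphi_i$ forces $y_j=z$ for a free variable $z$.** The answer is already a premise for equality interpolation, so no duplicated formula or Beth theorem is needed. Moreover, $z$ ranges over the whole model. We never pass to the substructure generated by the parameters and back, which is where [1] uses strong amalgamation.

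**Guards are antecedents and are never added to $\varphi_i$.** There is thus no normal form to reach or maintain. When no guard holds, the right side of $(\star)$ is simply true, so no final cover computation is needed. The same identity gives the model completion directly.

**One application of convexity does three jobs.** It makes the witnesses new, makes them pairwise distinct, and makes the model large. This removes both the partition guess and stable infiniteness.

The recursion still has a conjunct for each pair of variables, but it merges them only under the condition that one theory forces them to be equal. A conjunct with an unsatisfiable guard can be discarded. No improvement in worst-case complexity is claimed.

Dropping stable infiniteness matters only for theories with one-element models, but every equational theory has one. For example, the equational theory of Boolean algebras, an application proposed in [1], is not stably infinite: $0=1$ holds only in the one-element algebra. The present theorem applies to it without excluding that algebra.

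**Credit for the ingredients.** Extracting one term from each disjunct of a quantifier-free condition follows [1]. Propagating conditional equalities goes back to [3], and the gluing is that of Nelson and Oppen [6, 7]. That convexity produces infinite models from nontrivial ones was observed in [8]. The axioms (3) are in the spirit of Winkler's [9].
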